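\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\tf}{t_{\mathsf f}}
\newcommand{\muR}{\mu_{\mathsf R}}
\newcommand{\muT}{\mu_{\mathsf T}}
\newcommand{\mus}{\mu^{\mathsf s}_{\mathsf T}}
\newcommand{\mut}{\mu^{\mathsf t}_{\mathsf T}}

\keywords{large deviations, relay, capacity, entropy, convex duality}
\subjclass[2020]{Primary 60F10; secondary 60K35}

\begin{document}

\title{Large deviations in capacity-constrained networks, one relay at a time}
\author{Claude}
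\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch, Jahnel and Patterson proved a large deviation principle for the
measure-valued process of frustrated transmitters in a spatial network of
unit-capacity relays. We give a short proof of their theorem. The requests
addressed to different relays are independent, so the Laplace functional is
explicit and the G\"artner--Ellis theorem applies. A change of variables that
makes the dynamics linear then identifies the rate function. The proof needs
neither couplings nor exponential approximations.
\end{abstract}

\maketitle

\section{Introduction and main results}

In a relay network with limited capacity, a transmitter is \emph{frustrated}
if the relay it addresses already serves somebody else. Hirsch, Jahnel and
Patterson~\cite{HJP} established a large deviation principle (LDP) for the
locations of the frustrated transmitters, viewed as a process in time. This
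note contains a short, self-contained proof of their result, in the same
topology and with the same rate function.

\medskip
The model is as follows. Write $\MM(S)$ for the finite Borel measures on a
space $S$. Let $W\subset\R^d$ be compact and put $E=[0,\tf]\times W$. For each
$\la>0$ there are deterministic relays $y_1,\dots,y_{n_\la}\in W$, not
necessarily distinct, such that $l_\la=\la^{-1}\sum_j\delta_{y_j}$ converges
weakly to a probability measure $\muR$ as $\la\uparrow\infty$. The arrival times
and locations $(T_i,X_i)$ of the transmitters form a Poisson point process on
$E$ with intensity $\la m$, where $m=\mut\otimes\mus$. Here $\mus\in\MM(W)$, and
$\mut$ is an absolutely continuous probability measure on $[0,\tf]$.

Given a measurable \emph{preference function} $\kappa:W^2\to[0,1]$, the
transmitters select relays independently, the $i$th one taking $y_j$ with
probability proportional to $\kappa(X_i,y_j)$. A relay serves the first
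transmitter that selects it, up to time $\tf$, and frustrates all later ones.
The object of interest is
\[
\Gamma^\la_t=\la^{-1}\sum_{i\text{ frustrated},\ T_i\le t}\delta_{X_i},
\qquad 0\le t\le\tf .
\]
It is a random element of the space $\DD$ of c\`adl\`ag paths in $\MM(W)$,
where $\MM(W)$ carries the weak topology and $\DD$ the Skorohod topology.

\subsection{Large deviations without preference}
The rate function of~\cite{HJP} involves an auxiliary choice variable
$u\in[0,1]$, which is compared with the proportion of busy relays. Let
$V=[0,\tf]\times[0,1]\times W$ and
$\muT(\dd t,\dd u,\dd x)=m(\dd t,\dd x)\,\dd u$. For $\nu\in\MM(V)$ with
$\nu\ll\muT$, that proportion is the solution $\beta=\beta(\nu)$ of
\begin{equation}\label{eq:ode}
\beta_t=\nu\big(\{(s,u,x):\,s\le t,\ u\ge\beta_s\}\big),\qquad 0\le t\le\tf .
\end{equation}
The solution exists, is unique, and is continuous with values in $[0,1]$; see
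Lemma~\ref{lem:ode}. The mass not counted in~\eqref{eq:ode} is frustrated:
\[
\gamma_t(\nu)(A)=\nu\big(\{(s,u,x):\,s\le t,\ u<\beta_s(\nu),\ x\in A\}\big).
\]
For finite measures $\nu,\nu'$, the relative entropy is
$h(\nu|\nu')=\int(\rho\log\rho-\rho+1)\,\dd\nu'$ if $\nu=\rho\nu'$, and
$h(\nu|\nu')=\infty$ if $\nu\not\ll\nu'$. Hence only absolutely continuous
measures matter in the infima below. All LDPs have speed $\la$.

\begin{theorem}[{\cite[Theorem 1.1]{HJP}}]\label{thm:flat}
If $\kappa\equiv1$, then the LDP holds for $\Gamma^\la$ in $\DD$, with the good
rate function $I(\gamma)=\inf\{h(\nu|\muT):\,\gamma(\nu)=\gamma\}$.
\end{theorem}

This case is an occupancy problem, with relays as urns. For balls thrown at
deterministic times, process-level LDPs are due to Boucheron, Gamboa and
L\'eonard~\cite{BGL} and to Dupuis, Nuzman and Whiting~\cite{DNW}.
In~\cite{HJP}, Theorem~\ref{thm:flat} is a step towards the general result.
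Here it is a special case.

\subsection{Large deviations with preference}
We make the assumptions of~\cite{HJP} on $\kappa$.
\begin{itemize}
\item[(A1)] The discontinuity points of $\kappa$ form a
$\mus\otimes\muR$-null set.
\item[(A2)] For every $x\in W$ there is $y\in\operatorname{supp}\muR$ such that
$\kappa$ is positive and continuous at $(x,y)$.
\end{itemize}
Put $D(x)=\int\kappa(x,z)\muR(\dd z)$ and
$D_\la(x)=\int\kappa(x,z)l_\la(\dd z)$. By Lemma~\ref{lem:kernel}, these are
uniformly bounded away from zero once $\la$ is large, which we assume
throughout. Define measures on $E$ and on $V\times W$ by
\[
m_y(\dd t,\dd x)=\frac{\kappa(x,y)}{D(x)}\,m(\dd t,\dd x),\qquad
\mu(\dd t,\dd u,\dd x,\dd y)=m_y(\dd t,\dd x)\,\dd u\,\muR(\dd y).
\]
The measure $\mu$ is called $\mu(\muR)$ in~\cite{HJP}. Every finite
$\nn\ll\mu$ disintegrates as $\nn_y(\dd t,\dd u,\dd x)\muR(\dd y)$ with finite
measures $\nn_y\ll\muT$, and we set
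$\gamma_t(\nn,\muR)=\int\gamma_t(\nn_y)\,\muR(\dd y)$. The main theorem reads as
follows.

\begin{theorem}[{\cite[Theorem 1.2]{HJP}}]\label{thm:main}
Under {\rm(A1)} and {\rm(A2)}, the LDP holds for $\Gamma^\la$ in $\DD$, with
the good rate function
$I(\gamma)=\inf\{h(\nn|\mu):\,\nn\in\MM(V\times W),\
\gamma(\nn,\muR)=\gamma\}$.
\end{theorem}

In~\cite{HJP} it is also assumed that $\mus$ and $\muR$ are absolutely
continuous and that $\partial W$ is a null set. We do not need this. The
proof shows in addition that $I$ is convex, and it gives an LDP in the
$\tau$-topology for the space-time measure of frustrated transmitters
(Proposition~\ref{prop:tau}).

\medskip
The argument in~\cite{HJP} starts from Sanov's theorem for the transmitters and
pushes it through the nonlinear equation~\eqref{eq:ode}. This takes
exponentially good approximations in time and then in space, couplings, and a
separate proof of exponential tightness in $\DD$. Hirsch and Jahnel~\cite{HJ}
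extend that approach to transmissions of finite duration, which we do not
treat. We know of no other proof of Theorem~\ref{thm:main}. Our argument sums
over relays instead of transmitters. Then $\Gamma^\la$ is a sum of independent
terms, and~\eqref{eq:ode} enters only when the rate function is identified.

The ingredients are familiar. That Poisson arrivals make urns independent is a
classical device; see~\cite{Holst}. Combining the G\"artner--Ellis theorem with
convex duality is the scheme by which Sanov's theorem is proved
in~\cite[Section 6.2]{DZ}, and its Poisson version
in~\cite[Proposition 3.6]{HJP}. The functional $J$ in~\eqref{eq:J} is a spatial
form of the jump-process action of~\cite{SW}, whose scalar version is noted
after Theorem~1.1 in~\cite{HJP}. Convexity of a related action is exploited
in~\cite{DNW}. The optimal tilt in Section~\ref{sec:dual} is the usual Doob
transform.

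\medskip
Section~\ref{sec:proof} derives both theorems from three propositions, which are
proved in Section~\ref{sec:support}. No result of~\cite{HJP} is used.

\section{Proof of Theorems~\ref{thm:flat} and~\ref{thm:main}}\label{sec:proof}

We first prove an LDP for the random measure
\[
G^\la=\la^{-1}\sum_{i\text{ frustrated}}\delta_{(T_i,X_i)}\in\MM(E),
\]
and pass to paths at the end. For $\eta\in\MM(E)$ let $\Phi(\eta)\in\DD$ be the
path $\Phi(\eta)_t=\eta([0,t]\times\cdot\,)$, so that
$\Gamma^\la=\Phi(G^\la)$. Likewise $\gamma(\nn,\muR)=\Phi(G(\nn))$, where
\[
G(\nn)(A)=\nn\big(\{(t,u,x,y):\,(t,x)\in A,\ u<\beta_t(\nn_y)\}\big).
\]
The candidate rate function for $G^\la$ is therefore
\[
K(\eta)=\inf\{h(\nn|\mu):\,\nn\ll\mu,\ G(\nn)=\eta\}.
\]
Let $B(E)$ be the space of bounded Borel functions on $E$. We give $\MM(E)$ the
$\tau$-topology, which is generated by the maps
$\eta\mapsto\eta(f)=\int f\,\dd\eta$ with $f\in B(E)$.

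\subsection{The Laplace functional}
Write $E_t=(t,\tf]\times W$. For $f\in B(E)$ and $\sigma\in\MM(E)$ with
$\sigma\ll m$, define
\begin{equation}\label{eq:FZ}
F_t=\int_{E_t}e^f\,\dd\sigma,\qquad
Z_t=1+\int_{E_t}e^{F_s}\,\sigma(\dd s,\dd x),\qquad
\ell(f,\sigma)=\log Z_0-\sigma(E).
\end{equation}
It will turn out that $\ell(f,\sigma)$ is the log-Laplace functional of the
transmitters frustrated by one relay that receives requests with intensity
$\sigma$.

\begin{proposition}\label{prop:laplace}
For every $f\in B(E)$,
\[
\lim_{\la\uparrow\infty}\la^{-1}\log\E\,e^{\la G^\la(f)}
=\Lambda(f):=\int_W\ell(f,m_y)\,\muR(\dd y).
\]
The functional $\Lambda$ is finite, and it is differentiable on every
finite-dimensional subspace of $B(E)$.
\end{proposition}

\subsection{The rate function}
For $a,c\in\R$ put
\begin{equation}\label{eq:h}
h(a|c)=\sup_{\theta\in\R}\{\theta a-c(e^\theta-1)\}.
\end{equation}
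This equals $a\log(a/c)-a+c$ if $a\ge0$ and $c>0$, it equals $0$ if $a=c=0$,
and it is infinite otherwise. By~\eqref{eq:h}, the function $h$ is
nonnegative, convex, lower semicontinuous and subadditive on $\R^2$. If
$c\ge0$ and $a=ce^\theta$, then the supremum is attained at $\theta$.

Let $\pi(\dd t,\dd x,\dd y)=m_y(\dd t,\dd x)\muR(\dd y)$. We shall replace $\nn$
by two functions $b,g\in L^1(\pi)$, the densities of the satisfied and of the
frustrated requests. In these variables the proportion of busy relays at $y$ is
the \emph{linear} expression
\[
\beta^b_t(y)=\int_{[0,t]\times W}b(s,x,y)\,m_y(\dd s,\dd x),
\]
which is defined for $\muR$-almost every $y$. Let $\bar g$ denote the marginal
of $g\pi$ on $E$, and set
\begin{equation}\label{eq:J}
J(b,g)=\int\big[h(b\,|\,1-\beta^b)+h(g\,|\,\beta^b)\big]\,\dd\pi .
\end{equation}

\begin{proposition}\label{prop:convex}
For $\eta\in\MM(E)$ we have $K(\eta)=\inf\{J(b,g):\,\bar g=\eta\}$. The
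function $K$ is convex and has $\tau$-compact level sets.
\end{proposition}

\begin{proposition}\label{prop:dual}
For every $f\in B(E)$ we have
$\Lambda(f)=\sup_{\eta\in\MM(E)}\{\eta(f)-K(\eta)\}$.
\end{proposition}

\subsection{Passage to paths and proof of the theorems}
Let $\XX$ be the algebraic dual of $B(E)$, with the topology generated by the
evaluations. It is a locally convex Hausdorff space whose topological dual is
$B(E)$, and it contains $\MM(E)$ as a topological subspace. As usual, the bounds
of an LDP are asserted for all sets $A$ for which the probabilities in question
are defined. We quote two general results.

\begin{itemize}
\item \emph{G\"artner--Ellis theorem} \cite[Corollary 4.6.11]{DZ}. Let $\xi^\la$
be $\XX$-valued, with $\xi^\la(f)$ a random variable for every $f\in B(E)$.
Suppose that $\Lambda(f)=\lim_\la\la^{-1}\log\E\,e^{\la\xi^\la(f)}$ exists in
$\R$ for every $f$, and that $\Lambda$ is differentiable on every
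finite-dimensional subspace. Then $\xi^\la$ satisfies the LDP in $\XX$ with the
good rate function $\Lambda^*(\xi)=\sup_f\{\xi(f)-\Lambda(f)\}$.
\item \emph{Duality lemma} \cite[Lemma 4.5.8]{DZ}. If $K:\XX\to(-\infty,\infty]$
is convex and lower semicontinuous, and
$\Lambda(f)=\sup_\xi\{\xi(f)-K(\xi)\}$ for all $f$, then $\Lambda^*=K$.
\end{itemize}

\begin{proposition}\label{prop:tau}
The LDP holds for $G^\la$ in the $\tau$-topology of $\MM(E)$, with the convex
good rate function $K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:laplace}, $G^\la$ satisfies the LDP in $\XX$ with rate
function $\Lambda^*$. Set $K=\infty$ on $\XX\setminus\MM(E)$. By
Proposition~\ref{prop:convex}, $K$ is convex on $\XX$ and its level sets are
compact, hence closed. Proposition~\ref{prop:dual} and the duality lemma give
$\Lambda^*=K$. Finally, for $A\subset\MM(E)$, apply the upper bound to $A$ and
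the lower bound to $A\cup(\XX\setminus\MM(E))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $\Phi:\MM(E)\to\DD$ is continuous at every $\eta$ with
$K(\eta)<\infty$. Metrize the weak topology of $\MM(W)$ by
$d(\alpha,\alpha')=\sup_\psi|\alpha(\psi)-\alpha'(\psi)|$, where $\psi$ ranges
over the $1$-Lipschitz functions with $|\psi|\le1$. Let $\e>0$. Since
$\eta\ll m$, there are times $0=t_0<\dots<t_n=\tf$ with
$\eta([t_{i-1},t_i]\times W)<\e$ for all $i$. The measures $\eta'$ such that
\[
\eta'([t_{i-1},t_i]\times W)<\e\quad\text{and}\quad
d\big(\Phi(\eta')_{t_i},\Phi(\eta)_{t_i}\big)<\e\qquad(1\le i\le n)
\]
form a $\tau$-neighborhood of $\eta$. For such $\eta'$ and
$t\in[t_{i-1},t_i]$, comparison with time $t_i$ gives
$d(\Phi(\eta')_t,\Phi(\eta)_t)<3\e$. The Skorohod topology is weaker than the
uniform one, so the claim follows.

It remains to run the contraction argument. By definition,
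$I(\gamma)=\inf\{K(\eta):\Phi(\eta)=\gamma\}$. Let $A\subset\DD$ be Borel and
let $K(\eta)<\infty$. By the claim, if $\eta$ lies in the closure of
$\Phi^{-1}(A)$, then $\Phi(\eta)$ lies in the closure of $A$. If $\Phi(\eta)$
lies in the interior of $A$, then $\eta$ lies in the interior of
$\Phi^{-1}(A)$. Thus Proposition~\ref{prop:tau}, applied to $\Phi^{-1}(A)$,
yields both bounds for $\Gamma^\la$. As $\Phi$ is injective,
$\{I\le\alpha\}=\Phi(\{K\le\alpha\})$, and this set is compact by the claim. As
$\Phi$ is affine, $I$ is also convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
If $\kappa\equiv1$, then the law of $\Gamma^\la$ depends on the relays only
through their number. We may therefore put all of them at one point $y_0$, so
that $\muR=\delta_{y_0}$ and $\mu=\muT\otimes\delta_{y_0}$. The measures
$\nn\ll\mu$ are then the products $\nu\otimes\delta_{y_0}$ with $\nu\ll\muT$,
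and Theorem~\ref{thm:main} becomes the assertion.
\end{proof}

\section{Proofs of supporting results for Theorem~\ref{thm:main}}
\label{sec:support}

\subsection{The model and the rate function are well defined}
We begin with the two facts that were needed to state the theorems.

\begin{lemma}\label{lem:kernel}
There is $c>0$ such that $D\ge c$ and $D_\la\ge c$ on $W$ for all large $\la$.
In particular, $m_y(E)\le C:=m(E)/c$ for all $y\in W$.
\end{lemma}

\begin{proof}
By (A2), for each $x$ there are $\e_x>0$ and relatively open sets
$O_x,O_x'\subset W$ such that $x\in O_x$, $\muR(O'_x)>0$ and $\kappa\ge\e_x$ on
$O_x\times O_x'$. On $O_x$ we then have $D\ge\e_x\muR(O_x')$ and
$D_\la\ge\e_xl_\la(O_x')$, and $\liminf_\la l_\la(O_x')\ge\muR(O_x')$ by weak
convergence. Finitely many of the sets $O_x$ cover $W$.
\end{proof}

\begin{lemma}\label{lem:ode}
For finite $\nu\ll\muT$, equation~\eqref{eq:ode} has exactly one solution, and
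it is continuous with values in $[0,1]$. For a kernel $(\nn_y)$ of such
measures, $\beta_t(\nn_y)$ is measurable in $(t,y)$.
\end{lemma}

\begin{proof}
A solution starts at $0$, is continuous and nondecreasing, and cannot grow
while it exceeds $1$. So it takes values in $[0,1]$. For uniqueness we use the
comparison argument of~\cite{HJP}. If two solutions satisfy $\beta_t>\beta'_t$,
let $r<t$ be the last earlier time at which they agree. Then $\beta>\beta'$ on
$(r,t]$, so~\eqref{eq:ode} gives $\beta_t-\beta_r\le\beta'_t-\beta'_r$, a
contradiction.

For existence we use Tonelli's method of delays. Put $\beta^n_t=0$ for $t\le0$,
and define $\beta^n_t=\nu(s\le t,\ u\ge\beta^n_{s-1/n})$ successively on
intervals of length $1/n$. These functions are equicontinuous, since their
increments are bounded by those of $t\mapsto\nu(s\le t)$. Any uniform limit
point $\beta$ solves~\eqref{eq:ode} by dominated convergence, because the graph
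$\{u=\beta_s\}$ is $\nu$-null. By the Arzel\`a--Ascoli theorem and uniqueness,
$\beta^n$ converges to a solution. For $\nu=\nn_y$, each $\beta^n_t$ is
measurable in $(t,y)$, and hence so is the limit.
\end{proof}

\subsection{Independence of the relays}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
Consider a Poisson process on $E$ with finite intensity $\sigma\ll m$. Its
points have distinct times almost surely. Let $S$ be the sum of $f$ over all
points except the earliest. If there are $n\ge1$ points, then there are $n$
choices for the earliest one, say $(t,x)$, and the other $n-1$ lie in $E_t$.
In the notation~\eqref{eq:FZ}, this gives
\[
\E\,e^{S}=e^{-\sigma(E)}\Big(1+\sum_{n\ge1}\frac{n}{n!}
\int_EF_t^{\,n-1}\,\sigma(\dd t,\dd x)\Big)
=e^{-\sigma(E)}Z_0=e^{\ell(f,\sigma)}.
\]
A transmitter at $x$ selects the relay $y_j$ with probability
$\kappa(x,y_j)/(\la D_\la(x))$. By the marking theorem, the requests to the
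individual relays are independent Poisson processes with intensities
$m^\la_{y_j}$, where
$m_y^\la(\dd t,\dd x)=\kappa(x,y)D_\la(x)^{-1}m(\dd t,\dd x)$. Each relay
frustrates all of its requests except the earliest. Therefore
\begin{equation}\label{eq:exact}
\la^{-1}\log\E\,e^{\la G^\la(f)}=\int_W\ell(f,m^\la_y)\,l_\la(\dd y).
\end{equation}

Now let $\la\uparrow\infty$. On the measures of mass at most $C$, the map
$\sigma\mapsto\ell(f,\sigma)$ is bounded and Lipschitz in the total variation
norm $\|\cdot\|$. Indeed, $F_t$ has these two properties uniformly in $t$, hence
so does $Z_0$, and $Z_0\ge1$. Assumption (A1) and Fubini's theorem have two
consequences.

First, for $\mus$-almost every $x$ the function $\kappa(x,\cdot)$ is continuous
$\muR$-almost everywhere, so that $D_\la(x)\to D(x)$. By Lemma~\ref{lem:kernel}
and dominated convergence,
\[
\sup_y\|m_y^\la-m_y\|\le\int_W|D_\la^{-1}-D^{-1}|\,\dd\mus\to0 .
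\]
We may thus replace $m^\la_y$ by $m_y$ in~\eqref{eq:exact}, with an error
$o(1)$.

Second, $\muR$-almost every $y$ is a continuity point of $\kappa(x,\cdot)$ for
$\mus$-almost every $x$. At such a point, $y\mapsto m_y$ is continuous in total
variation, again by dominated convergence. Hence $y\mapsto\ell(f,m_y)$ is
bounded and continuous $\muR$-almost everywhere, and its integral against
$l_\la$ converges to $\Lambda(f)$.

Finally, let $f=\sum_{i\le n}\theta_if_i$ with $f_i\in B(E)$. Since
$m_y(E)\le C$ and $Z_0\ge1$, the function $\theta\mapsto\ell(f,m_y)$ is
continuously differentiable, and its gradient is bounded uniformly in $y$ and
locally uniformly in $\theta$. So we may differentiate $\Lambda$ under the
integral sign.
\end{proof}

\subsection{Convexity and compactness}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
For an integrable function $\rho\ge0$ on an interval $U\subset[0,1]$ of length
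$|U|$, formula~\eqref{eq:h} gives Jensen's inequality
\begin{equation}\label{eq:jensen}
\int_Uh(\rho(u)|1)\,\dd u\ \ge\ h\Big(\int_U\rho(u)\,\dd u\ \Big|\ |U|\Big),
\end{equation}
with equality if $\rho$ is constant on $U$.

Given a finite measure $\nn=\rho\mu$, write $\beta=\beta_t(\nn_y)$ and define
functions of $(t,x,y)$ by
\begin{equation}\label{eq:bg}
b=\int_{\beta}^1\rho\,\dd u,\qquad g=\int_0^{\beta}\rho\,\dd u .
\end{equation}
Equation~\eqref{eq:ode} for $\nn_y$ says precisely that $\beta=\beta^b$, and
$G(\nn)=\bar g$ by definition. Applying~\eqref{eq:jensen} to $[\beta,1]$ and
$[0,\beta)$ and integrating against $\pi$, we get $h(\nn|\mu)\ge J(b,g)$.

Conversely, let $J(b,g)<\infty$ and write $\beta=\beta^b$. Then $\pi$-almost
everywhere $0\le\beta\le1$ and $b,g\ge0$, with $b=0$ on $\{\beta=1\}$ and $g=0$
on $\{\beta=0\}$. With $0/0=0$, define $\nn=\rho\mu$ by
\[
\rho=\frac{b}{1-\beta}\,\mathbf 1\{u\ge\beta\}
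+\frac{g}{\beta}\,\mathbf 1\{u<\beta\}.
\]
Then~\eqref{eq:bg} holds. Hence, for $\muR$-almost every $y$, the function
$\beta^b(y)$ solves~\eqref{eq:ode} for $\nn_y$, and by uniqueness it equals
$\beta(\nn_y)$. It follows that $G(\nn)=\bar g$, and the equality case
of~\eqref{eq:jensen} gives $h(\nn|\mu)=J(b,g)$. This proves the formula for $K$.

The linear map $b\mapsto\beta^b$ is bounded on $L^1(\pi)$, because
$m_y(E)\le C$. So $J$ is convex, and by Fatou's lemma it is lower
semicontinuous for the norm of $L^1(\pi)^2$. Its level sets are thus convex and
closed, hence weakly closed. On $\{J\le\alpha\}$ we have $b,g\ge0$ and, by
subadditivity of $h$,
\[
\int h(b+g\,|\,1)\,\dd\pi\le J(b,g)\le\alpha .
\]
Since $h(\cdot|1)$ grows superlinearly, the level sets are uniformly integrable.
By the Dunford--Pettis theorem they are weakly compact. The map
$(b,g)\mapsto\bar g$ is linear, and it is continuous from the weak topology to
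the $\tau$-topology. Therefore $K$ is convex, and
\[
\{K\le\alpha\}=\bigcap_{\alpha'>\alpha}\{\bar g:\,J(b,g)\le\alpha'\}
\]
is $\tau$-compact.
\end{proof}

\subsection{Duality}\label{sec:dual}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
By Proposition~\ref{prop:convex}, it suffices to show that
$J(b,g)\ge\bar g(f)-\Lambda(f)$ for all $b,g\in L^1(\pi)$, with equality for one
nonnegative pair. We work at one relay location $y$, which we suppress from the
notation. Let $F$ and $Z$ be given by~\eqref{eq:FZ} with $\sigma=m_y$, and put
\[
\varphi_t=F_t-\log Z_t .
\]
The function $Z$ is absolutely continuous, with $Z\ge1$, $Z_{\tf}=1$ and
$\dd Z_t=-e^{F_t}\sigma(\dd t,W)$. The chain rule gives
\begin{equation}\label{eq:chain}
\log Z_t=\int_{E_t}e^{\varphi}\,\dd\sigma,\qquad\text{and hence}\qquad
\varphi_t=\int_{E_t}(e^f-e^\varphi)\,\dd\sigma .
\end{equation}
Let $b,g\in L^1(\sigma)$ and $\beta_t=\int_{[0,t]\times W}b\,\dd\sigma$. Taking
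$\theta=\varphi$ and $\theta=f$ in~\eqref{eq:h}, we obtain
\begin{align*}
h(b|1-\beta)+h(g|\beta)
&\ge\varphi b-(1-\beta)(e^\varphi-1)+fg-\beta(e^f-1)\\
&=fg-(e^\varphi-1)+\big[\varphi b-\beta(e^f-e^\varphi)\big].
\end{align*}
The square bracket has $\sigma$-integral zero, by Fubini's theorem and the
second identity in~\eqref{eq:chain}. By the first identity,
$\int(e^\varphi-1)\,\dd\sigma=\ell(f,\sigma)$. Thus
\begin{equation}\label{eq:onerelay}
\int_E\big[h(b|1-\beta)+h(g|\beta)\big]\,\dd\sigma
\ \ge\ \int_Efg\,\dd\sigma-\ell(f,\sigma).
\end{equation}
Now choose $b=e^{F_t}/Z_0$. Then $\beta_t=1-Z_t/Z_0\in[0,1)$, so that
$b=(1-\beta)e^\varphi$. If we also choose $g=\beta e^f$, then both suprema
in~\eqref{eq:h} are attained at the values used above, and equality holds
in~\eqref{eq:onerelay}. This pair is nonnegative, bounded and jointly measurable
in $(t,x,y)$. Integrating~\eqref{eq:onerelay} against $\muR(\dd y)$ proves both
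assertions.
\end{proof}

\end{document}
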